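\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Approximating the Split Closure: Cutting Planes and Lift-and-Project Methods for Packing and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenbrand, Fiorini, Rohwedder and Wei [2026] recently showed that a polynomial-size linear program can match any fixed number of rounds of Gomory cuts on a packing problem, up to a factor $1+\eps$. This raises the same question for split cuts, or equivalently Gomory mixed-integer cuts, where to our knowledge the best factor known was $2$. We answer it affirmatively. For a mixed 0-1 packing program with $m$ constraints and $n$ variables, an explicit LP of size $(m+n)^{O(2^t\eps^{-1}\log(2/\eps))}$ is within $1+\eps$ of the $t$-th split closure.

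Our approach builds on the conditioning argument of Chlamt\'a\v{c}, Friggstad and Georgiou for \textsc{Set Cover}: condition a lifted solution where it is largest, until what remains is small. The argument reaches well beyond split cuts. For packing programs and for \textsc{Set Cover}, polynomial-size LPs approximate any fixed number of rounds of \emph{all} cuts that use the integrality of a fixed number of linear forms.

For Gomory cuts, we remove the factor $\log(1/\eps)$ from the exponent of Eisenbrand et al. The resulting size for the first closure, $(m+n)^{O(1/\eps)}$, matches a lower bound of Sinha [SODA 2018].
\end{abstract}

\section{Introduction}

Cutting planes are among the oldest tools of integer programming. Let $P$ be the feasible region of an LP relaxation, and let $\pi$ be an integer vector supported on the integer variables. Every feasible solution has $\pi\cdot x\in\Z$, so any inequality that holds on $\{x\in P:\pi\cdot x\in\Z\}$ can be added to the relaxation. Adding all of them, for all $\pi$, gives the \emph{split closure} of Cook, Kannan and Schrijver~\cite{CKS}. In a pure integer program, adding only the inequalities $\pi\cdot x\le\lfloor\max_{y\in P}\pi\cdot y\rfloor$ gives the weaker \emph{Gomory closure}~\cite{Chv}.

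Nemhauser and Wolsey~\cite{NW} showed that split cuts, Gomory mixed-integer cuts and mixed-integer rounding cuts are equivalent. Balas and Saxena~\cite{BS} found that the split closure removes a large part of the integrality gap on benchmark instances. Using $k$ linear forms at once gives the \emph{lattice closures} of Dash, G\"unl\"uk and Mor\'an~\cite{DGM}, which imply all $k$-branch split cuts and all cuts from $k$-dimensional lattice-free sets. Already for $k=2$, such a cut may not follow from any finite number of rounds of split cuts~\cite{CKS}.

On the hardness side, separation is NP-hard both for the Gomory closure (Eisenbrand~\cite{Eis}) and for the split closure (Caprara and Letchford~\cite{CL}). One therefore looks for a tractable relaxation whose bound is almost as good as that of the closure, for every objective function.

\subsection{Relaxations that approximate a closure, and connection to \textsc{Set Cover}}

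For Gomory cuts, such relaxations are known. Bienstock and Zuckerberg~\cite{BZ} gave a polynomial-size LP within $1+\eps$ of the $t$-th closure for \textsc{Set Cover}, and Fiorini, Huynh and Weltge~\cite{FHW} reduced its size. For packing problems, Mastrolilli~\cite{Mas} used level $O(t/\eps)$ of the Lasserre SDP hierarchy. Eisenbrand et al.~\cite{EFRW} then obtained an LP, of size $(mn)^{O(2^t\eps^{-1}\log(1/\eps))}$. They note that for $t=1$ this is optimal up to the factor $\log(1/\eps)$, by Sinha's lower bound for matching~\cite{Sin}.

These results start from the observation that rounding a large right-hand side has little effect, so that only cuts with a small right-hand side matter. Split cuts have no such description, as $\pi$ may have entries of both signs and of any magnitude. Bodur, Del Pia, Dey and Molinaro~\cite{BDDM} showed that a packing polytope containing the unit vectors is within a factor $2$ of its split closure, and gave larger constants for multi-branch and lattice-free cuts. We know of no earlier polynomial-size LP or SDP with a better guarantee.

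Our starting point is the work of Chlamt\'a\v{c}, Friggstad and Georgiou~\cite{CFG} on sub-exponential approximation. Given a Lov\'asz-Schrijver solution for \textsc{Set Cover}, they repeatedly condition on the set in its support with the most uncovered items. Each step uses up part of a bounded supply of items, so after a few steps all remaining sets are small, and small sets are easy to round. We use the same scheme with a different supply, namely the fractional mass that the solution places on the support of $\pi$. Conditioning may change the objective value, which they prevent by adding a bound on the objective before lifting. We need one LP for all objectives, so we keep every outcome of each conditioning step and average over them.

Two further ideas come from earlier work. Eisenbrand et al.~\cite{EFRW} sample rows of the constraint matrix to cover the support of a Gomory cut; we choose rows adaptively, according to the current solution. Stopping a conditioning process at a random time, with a potential bounding the average error, is familiar from correlation rounding~\cite{BRS}.

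\subsection{Our Results}

A \emph{packing polytope} is a set $P=\{x\in[0,1]^n:Ax\le b\}$, where $A\in\R^{m\times n}$ and $b$ are nonnegative and rational, together with a set $B\subseteq[n]$ of \emph{binary} variables. The other variables are continuous. We write $L_k$ for the lattice closure with $k$ forms, so that $L_1$ is the split closure, and $G$ for the Gomory closure. A superscript $t$ denotes $t$ rounds.

We use a hierarchy $Q_r(P)$ based on an operator of Lov\'asz and Schrijver~\cite{LS}. The set $Q_r(P)$ contains all mixed-integer points of $P$ and is the projection of an LP that can be written down in time polynomial in $(m+n)^{r}$ and the input size. Throughout, $0<\eps\le1$ and $k,t\ge1$. Our main result is proved in Section~\ref{sec:packing}.

\begin{theorem}\label{thm:split}
For some $r=O(2^t\eps^{-1}\log(2/\eps))$, every packing polytope satisfies $Q_r(P)\subseteq(1+\eps)L_1^t(P)$.
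\end{theorem}

Thus the size that was known to suffice for Gomory cuts also suffices for split cuts. For every nonnegative objective, the optimum over $Q_r(P)$ is at least the mixed-integer optimum and at most $1+\eps$ times the bound from $t$ rounds of split cuts. As in the earlier work, it may be much better than that bound. In the same section we treat several forms at once.

\begin{theorem}\label{thm:lattice}
For some $r=(2k)^{O(t)}/\eps^2$, every packing polytope satisfies $Q_r(P)\subseteq(1+\eps)L_k^t(P)$.
\end{theorem}

Next, in Section~\ref{sec:gomory}, we sharpen the bound for Gomory cuts.

\begin{theorem}\label{thm:gomory}
For some $r=O(2^t/\eps)$, every packing polytope with $B=[n]$ satisfies $Q_r(P)\subseteq(1+\eps)G^t(P)$.
\end{theorem}

The Gomory closure of the fractional matching polytope is the matching polytope. For fixed $\eps$, every LP that approximates the latter within $1+\eps$ on $N$ vertices has size $N^{\Omega(1/\eps)}$~\cite{Sin}. Hence the optimal size for the first Gomory closure is $(m+n)^{\Theta(1/\eps)}$, which closes the gap left in~\cite{EFRW}.

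In Section~\ref{sec:cover} we turn to \emph{set covering polytopes} $P=\{x\in[0,1]^n:\sum_{j\in E_i}x_j\ge1\ \forall i\in[m]\}$, where the $E_i$ are nonempty and $B=[n]$. Here we use the LP hierarchy $D_r$ of~\cite{FHW}, which has size $(mn)^{O(r)}$. Let $x^{[\alpha]}$ be the vector with entries $\min(1,\alpha x_j)$.

\begin{theorem}\label{thm:cover}
For some $r=(2kt/\eps)^{O(kt)}$ and every set covering polytope $P$, each $x\in D_r$ satisfies $x^{[1+\eps]}\in L_k^t(P)$. For $k=t=1$, it suffices to take $r=O(1/\eps^2)$.
\end{theorem}

These theorems also turn lower bounds for LPs into lower bounds for cutting planes. Bazzi, Fiorini, Pokutta and Svensson~\cite{BFPS} proved that, for each $\delta>0$, vertex cover polytopes do not all have polynomial-size LP relaxations with integrality gap at most $2-\delta$ for all nonnegative weights. Theorem~\ref{thm:cover} with $\eps=\delta/4$ therefore gives the following.

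\begin{corollary}
For all fixed $k,t$ and $0<\delta<1$, there is a vertex-weighted graph on which the standard \textsc{Vertex Cover} relaxation has integrality gap greater than $2-\delta$ after $t$ rounds of $L_k$.
\end{corollary}

Section~\ref{sec:prelim} defines the hierarchy and the closures and collects their basic properties. Open questions appear in Section~\ref{sec:conclusion}.

\section{Preliminaries on the Lov\'asz-Schrijver System and on Closures}\label{sec:prelim}

For a polytope $Q$, let $\widehat Q=\{(\lambda,\lambda x):\lambda\ge0,\ x\in Q\}$, with coordinates $0,\ldots,n$ and unit vectors $e_0,\ldots,e_n$. We identify an inequality $a\cdot x\le\beta$ with the vector $(\beta,-a)$. All random points in this paper have finite support.

\begin{definition}[The hierarchy $Q_r$]
Let $Q_0=P$. For $r\ge1$, a point $y$ is in $Q_r=Q_r(P)$ if there is a symmetric matrix $Y$ such that $Ye_0=(1,y)$, $Y_{jj}=y_j$ for all $j\in B$, and $Yu\in\widehat Q_{r-1}$ for each of the $m+2n$ inequalities $u$ that define $P$.
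\end{definition}

In the notation of~\cite{LS}, one round is $N(\widehat Q_{r-1},\widehat P)$. It differs from the usual LS round in that we multiply by the rows of $A$ as well as by the bounds. Taking $Y=(1,y)(1,y)^\top$ shows that mixed-integer points are kept. Since $e_0=e_1+(e_0-e_1)$, we have $Q_r\subseteq Q_{r-1}$. Each round uses $m+2n$ copies of the previous LP.

A \emph{binary face} of $P$ is a nonempty face obtained by fixing some binary variables to $0$ or $1$. It is a packing polytope in the remaining variables. A vector of $\widehat Q_{r-1}$ whose coordinate $0$ vanishes is zero. Hence
\begin{equation}\label{eq:kernel}
y_j=0\ \Rightarrow\ Ye_j=0,\qquad\qquad y_j=1\ \Rightarrow\ Y(e_0-e_j)=0.
\end{equation}

\begin{fact}[Conditioning]\label{fact:cond}
Let $y\in Q_r$ with $r\ge1$, and let $P'$ be the binary face that fixes every $j\in B$ with $y_j\in\{0,1\}$. Let $a\ge0$ be supported on the other binary variables, with $a\cdot x\le1$ valid for $P'$. Then $y$ is the mean of a random point $y'\in Q_{r-1}$ such that, with probability at least $a\cdot y$, we have $y'_j=1$ for some $j\in\supp a$.
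\end{fact}
\begin{proof}
By Farkas' lemma, $u=(1,-a)$ is a nonnegative combination of the inequalities of $P$ plus a linear combination of the vectors in~\eqref{eq:kernel}. So $Yu\in\widehat Q_{r-1}$. Now $(1,y)=Yu+\sum_ja_jYe_j$, and coordinates $0$ and $j$ of $a_jYe_j$ both equal $a_jy_j$. Normalize the nonzero terms.
\end{proof}

Whenever $y$ is the mean of a random point $y'\in[0,1]^n$, every coordinate in which $y$ is $0$ or $1$ has the same value in $y'$. We use this without further mention.

\begin{fact}[Faces]\label{fact:face}
If $P'$ is a binary face, then $Q_r(P)\cap P'\subseteq Q_r(P')$. If $r\ge1$, $y\in Q_r$, $j\in B$ and $y_j>0$, then some point of $P$ has $x_j=1$ and agrees with $y$ wherever $y$ is $0$ or $1$.
\end{fact}
\begin{proof}
By~\eqref{eq:kernel} and symmetry, every vector $Yu$ satisfies the homogenized equations of $P'$. Also by~\eqref{eq:kernel}, substituting the fixed values into $u$ does not change $Yu$. So the first claim follows by induction, on deleting the rows and columns of the fixed variables. For the second, normalize $Ye_j$.
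\end{proof}

Call a $k\times n$ integer matrix $\Pi$ \emph{admissible} if its columns outside $B$ are zero.

\begin{definition}[Lattice closures]
For a compact convex set $R\subseteq[0,1]^n$, let $R_\Pi=\conv\{y\in R:\Pi y\in\Z^k\}$. Let $L_k(R)$ be the intersection of the sets $R_\Pi$ over all admissible $\Pi$ with $k$ rows, and let $L_0(R)=R$.
\end{definition}

The operators $L_k$ and $G$ preserve inclusions and keep mixed-integer points. On a binary face, they give the same result with or without the fixed variables. Also $L_k(R)\subseteq L_{k-1}(R)$, and $L_1(R)\subseteq G(R)$ when $B=[n]$.

Call $P$ \emph{proper} if $e_j\in P$ for all $j\in B$. By Fact~\ref{fact:face}, a binary variable with $e_j\notin P$ vanishes on $Q_r$ for $r\ge1$. Passing to the face where all such variables vanish, \emph{we may assume that $P$ is proper} whenever we prove that $Q_r(P)$ lies in a multiple of a closure of $P$.

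A convex set in $[0,1]^n$ is \emph{down-closed} if it is closed under setting a coordinate to $0$, and \emph{up-closed} if it is closed under setting a coordinate to $1$. By convexity, it is then closed under decreasing (resp.\ increasing) coordinates within $[0,1]$. The next fact was shown for packing sets in~\cite{BDDM}.

\begin{fact}\label{fact:closed}
If $R$ is down-closed or up-closed, then so is $L_k(R)$.
\end{fact}
\begin{proof}
Let $y\in L_k(R)$, and fix $j$ and $\Pi$. Let $\Pi'$ be $\Pi$ with column $j$ set to zero. Write $y$ as a convex combination of points of $R$ on which $\Pi'$ is integral. Setting coordinate $j$ to $0$ (resp.\ $1$) in all of them gives points of $R$ on which $\Pi$ is integral.
\end{proof}

\begin{fact}\label{fact:reduce}
Let $\Pi$ be admissible with $k$ rows, let $u\in\Z^k$ be primitive, and let $v=u^\top\Pi$. If $y\in L_{k-1}(R)$ is 0-1 on $\supp v$, then $y\in R_\Pi$.
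\end{fact}
\begin{proof}
Complete $u^\top$ to a unimodular matrix $U$, so that $U\Pi$ consists of $v$ and a matrix $\Pi'$ with $k-1$ rows. Write $y$ as a convex combination of points of $R$ on which $\Pi'$ is integral. They agree with $y$ on $\supp v$, so $U\Pi$, and hence $\Pi$, is integral on them.
\end{proof}

We use the flatness theorem in the following form~\cite{KL}. There is a nondecreasing function $1\le f(k)=O(k^2)$ such that, if a compact convex set $K\subseteq\R^k$ has $\max_Ku\cdot y-\min_Ku\cdot y>f(k)$ for every nonzero $u\in\Z^k$, then $K$ contains an integer point. For $d\ge0$, write $\|v\|_d=\sum_j|v_j|d_j$.

\begin{lemma}\label{lem:box}
Suppose that $R$ contains the box $[w-d,w+d]$. Then either $w\in R_\Pi$, or $\|u^\top\Pi\|_d\le f(k)$ for some primitive $u\in\Z^k$.
\end{lemma}
\begin{proof}
If $w\notin R_\Pi$, there is a vector $g$ with $g\cdot y<g\cdot w$ for all $y\in R_\Pi$. The points of the box with $g_j(y_j-w_j)\ge0$ for all $j$ form a box with side lengths at least $d_j$, and none of them is in $R_\Pi$. So its image under $\Pi$ has no integer point. The width of this image in direction $u$ is at least $\|u^\top\Pi\|_d$. Apply the flatness theorem, and divide $u$ by the greatest common divisor of its entries.
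\end{proof}

Finally, we need constant-factor bounds of the kind proved in~\cite{BDDM}. We include a proof that covers our setting.

\begin{lemma}\label{lem:const}
Let $R$ be down-closed, with $0\in R$ and $e_j\in R$ for all $j\in B$. Then $R\subseteq2L_1(R)$ and $R\subseteq C_kL_k(R)$, where $C_k=1+2kf(k)$.
\end{lemma}
\begin{proof}
The simplex $\Delta=\conv(\{0\}\cup\{e_j:j\in B\})$ lies in every $R_\Pi$. Let $x\in R$.

For the first claim, fix $\pi$, and assume by symmetry that $\sigma=\pi\cdot x\ge0$. If $\sigma\ge1$, then $(\lfloor\sigma\rfloor/\sigma)x\in R_\pi$. Otherwise choose $0\le x'\le x$, supported on $\{j:\pi_j>0\}$, with $\pi\cdot x'=\sigma$. Then $x'\in\Delta$ and $x-x'\in R_\pi$. In both cases $x\in2R_\pi$.

For the second claim, use induction on $k$, with $C_0=1$. Fix $\Pi$ and apply Lemma~\ref{lem:box} with $w=d=x/2$. Either $x\in2R_\Pi$, or $v=u^\top\Pi$ has $\|v\|_x\le2f(k)$ for a primitive $u$. In the latter case, the restriction $x'$ of $x$ to $\supp v$ lies in $2f(k)\Delta$. By induction and Fact~\ref{fact:reduce}, $x-x'\in C_{k-1}R_\Pi$. Finally, $C_{k-1}+2f(k)\le C_k$.
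\end{proof}

\section{Split and Lattice Closures of Packing Polytopes}\label{sec:packing}

\subsection{Sketch of the Proof}

Let $x\in Q_r$ and fix a form $\pi$. If $\|\pi\|_x$ is large, then a small relative change in $x$ moves $\pi\cdot x$ by more than $1$ in either direction, so the integrality of $\pi\cdot x$ costs little. Otherwise $x$ has bounded mass on $\supp\pi$. As long as the fractional part of this mass loads some row noticeably, conditioning on that row has a fair chance of setting one of its variables to $1$. This uses up mass, so it cannot go on for long. At the end, the fractional part on $\supp\pi$ is a small multiple of a point of $P$, and Lemma~\ref{lem:const} absorbs it.

\subsection{The Conditioning Phase}

Fix an integer vector $v$ supported on $B$. For $y\in P$, let $z(y)$ be the restriction of $y$ to $\{j\in\supp v:y_j<1\}$, and put
\[
\mu(y)=\|v\|_{z(y)},\qquad\qquad\rho(y)=\min\{\rho\ge0:z(y)\in\rho P\}.
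\]
We call these the \emph{mass} and the \emph{load} of $y$. If $\rho(y)>0$, then some row of $P$ or some upper bound, scaled to the form $a\cdot x\le1$, has $a\cdot z(y)=\rho(y)$. Since $a\ge0$, this inequality stays valid when we restrict $a$ to $\supp z(y)$. Algorithm~\ref{alg} is used only in the analysis.

\begin{algorithm}[ht]
\caption{~\textbf{Condition}$(x,v,s)$}\label{alg}
\begin{algorithmic}[1]
\State $y^0\leftarrow x$
\For{$\tau=0,\ldots,s-1$}
\If{$\rho(y^\tau)=0$} $y^{\tau+1}\leftarrow y^\tau$
\Else
\State Choose a valid $a\cdot x\le1$ with $a\ge0$, $\supp a\subseteq\supp z(y^\tau)$ and $a\cdot y^\tau=\rho(y^\tau)$.
\State Draw $y^{\tau+1}$ by conditioning $y^\tau$ on $a$. \Comment{See Fact~\ref{fact:cond}}
\EndIf
\EndFor
\State \textbf{return} $y^\tau$ for a uniformly random $\tau\in\{0,\ldots,s-1\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase}
If $x\in Q_{r+s}$, then the output $y$ of Algorithm~\ref{alg} lies in $Q_r$, has mean $x$, and satisfies
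\[
\E\,\rho(y)\le\frac{\mu(x)}{s}\qquad\text{and}\qquad\E\,\frac{\rho(y)}{1+\mu(y)}\le\frac{\ln(1+\mu(x))}{s}.
\]
\end{lemma}
\begin{proof}
Each step uses at most one level and preserves the mean. Fix $y^\tau$, with mass $\mu$ and load $\rho$. The sum $\sum_{j\in\supp z(y^\tau)}|v_j|y^{\tau+1}_j$ has mean $\mu$. The mass $\mu(y^{\tau+1})$ is this sum without the terms that have $y_j^{\tau+1}=1$. Each such term is at least $1$, and there is one with probability at least $\rho$. Thus $\E\,\mu(y^{\tau+1})\le\mu-\rho$. By concavity,
\[
\E\ln(1+\mu(y^{\tau+1}))\le\ln(1+\mu-\rho)\le\ln(1+\mu)-\frac{\rho}{1+\mu}.
\]
Sum each of these two bounds over $\tau$, and use that masses are nonnegative.
\end{proof}

To handle several rounds, we will scale $y$ into the previous closure. The next lemma does so without spoiling the coordinates that conditioning has made integral.

\begin{lemma}\label{lem:scale}
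Let $\mathcal C$ be a composition of operators $L_i$, let $\alpha\ge1$, and suppose that $Q_r(P)\subseteq\alpha\,\mathcal C(P)$ for every packing polytope. Let $y\in Q_r(P)$ and $F=\{j\in B:y_j=1\}$. Then $y/\alpha$ is a convex combination of two points of $\mathcal C(P)$ that are 0-1 on $F$ and agree with $y/\alpha$ elsewhere.
\end{lemma}
\begin{proof}
Write $y=(\one_F,\tilde y)$. Fact~\ref{fact:face} and the hypothesis, applied to the face $x_F=\one$, give $(\one_F,\tilde y/\alpha)\in\mathcal C(P)$. By Fact~\ref{fact:closed}, also $(0,\tilde y/\alpha)\in\mathcal C(P)$. Combine these with weights $1/\alpha$ and $1-1/\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

We first bound the cost of making one form integral in terms of load and mass.

\begin{lemma}\label{lem:leaf}
Let $R$ be as in Lemma~\ref{lem:const}. Let $y=w+z\in R$, where $w,z\ge0$, $\pi\cdot w\in\Z$, and $z\in\rho R$ for some $0\le\rho\le1$. Put $\mu=\|\pi\|_z$. Then $y\in\bigl(1+\frac{6\rho}{1+\mu}\bigr)R_\pi$.
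\end{lemma}
\begin{proof}
We have $w\in R_\pi$, and $z\in2\rho R_\pi$ by Lemma~\ref{lem:const}. This suffices when $\mu\le2$.

If $\mu>2$, let $d_j=\operatorname{sign}(\pi_j)z_j/\mu$, so that $\pi\cdot d=1$, and let $y'=(1-\rho/\mu)y$. For $|\theta|\le1$, the point $y'+\theta d$ is nonnegative, because $1-\rho/\mu\ge1/2\ge1/\mu$. It is also at most $y'+z/\mu\in R$, so it lies in $R$. The form $\pi$ is integral at such a point for some $\theta\ge0$ and for some $\theta\le0$. Hence $y'\in R_\pi$. Finally, $(1-\rho/\mu)^{-1}\le1+2\rho/\mu\le1+3\rho/(1+\mu)$.
\end{proof}

\begin{lemma}\label{lem:splitstep}
Let $1\le\alpha\le2$, $\eta>0$ and $s=\lceil3\cdot2^i\eta^{-1}\ln(1+12/\eta)\rceil$. If $Q_r(P)\subseteq\alpha L_1^{i-1}(P)$ for every packing polytope, then $Q_{r+s}(P)\subseteq\alpha(1+\eta)L_1^i(P)$ for every packing polytope.
\end{lemma}
\begin{proof}
Assume that $P$ is proper, and let $R=L_1^{i-1}(P)$. By Lemma~\ref{lem:const}, $P\subseteq2^{i-1}R$. Fix $\pi$, and define $z,\mu,\rho$ with $v=\pi$.

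Let $y\in Q_r$. Each of the two points given by Lemma~\ref{lem:scale} has the form $w+z(y)/\alpha$, with $w\ge0$ and $\pi\cdot w\in\Z$. The vector $z(y)/\alpha$ lies in $R$ and in $(2^{i-1}\rho(y)/\alpha)R$. So Lemma~\ref{lem:leaf} gives
\[
y/\alpha\in(1+\lambda(y))R_\pi,\qquad\text{where}\qquad\lambda(y)=\frac{6\min\{\alpha,\,2^{i-1}\rho(y)\}}{\alpha+\mu(y)}.
\]
Now let $x\in Q_{r+s}$. If $\mu(x)\ge12/\eta$, then $\lambda(x)\le\eta$. Otherwise, by Lemma~\ref{lem:phase}, $x$ is the mean of a random $y\in Q_r$ with
\[
\E\,\lambda(y)\le3\cdot2^i\,\E\,\frac{\rho(y)}{1+\mu(y)}\le\eta.
\]
In both cases $x/\alpha\in(1+\eta)R_\pi$, by convexity. This holds for every $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Start from $Q_0=P$, and apply Lemma~\ref{lem:splitstep} for $i=1,\ldots,t$ with $\eta_i=\frac\eps8\,2^{-(t-i)/2}$. Since $\sum_i\eta_i\le\eps/2$, we have $\prod_i(1+\eta_i)\le1+\eps\le2$. The number of levels used is
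\[
\sum_{i=1}^tO\Bigl(\frac{2^t}{\eps}\,2^{-(t-i)/2}\bigl(\log(2/\eps)+t-i\bigr)\Bigr)=O\bigl(2^t\eps^{-1}\log(2/\eps)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}

We add one form at a time. Let $\gamma=\eps/(kt)$, $C=C_k^t$ and $s=\lceil4Cf(k)/\gamma^2\rceil$.

\begin{lemma}\label{lem:latticestep}
Let $1\le i\le k$, $0\le\ell<t$ and $1\le\alpha\le2-\gamma$. If $Q_r(P)\subseteq\alpha L_{i-1}(L_k^\ell(P))$ for every packing polytope, then $Q_{r+s}(P)\subseteq(\alpha+\gamma)L_i(L_k^\ell(P))$ for every packing polytope.
\end{lemma}
\begin{proof}
Assume that $P$ is proper, and let $R=L_k^\ell(P)$. Fix $x\in Q_{r+s}$ and an admissible $\Pi$ with $i$ rows. Let $w=x/(\alpha+\gamma)$ and $d=\gamma x/4$. Then $0\le w-d$ and $w+d\le x/\alpha\in R$, so $R$ contains the box $[w-d,w+d]$. By Lemma~\ref{lem:box}, either $w\in R_\Pi$ and we are done, or there is a primitive $u$ such that $v=u^\top\Pi$ has $\|v\|_x\le4f(k)/\gamma$.

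In the latter case, Lemma~\ref{lem:phase} makes $x$ the mean of a random $y\in Q_r$ with $\E\,\rho(y)\le\gamma/C$. Take the two points of $L_{i-1}(R)$ that Lemma~\ref{lem:scale} gives for $y$, and set their coordinates in $\supp z(y)$ to $0$. They remain in $L_{i-1}(R)$ and are now 0-1 on $\supp v$. By Fact~\ref{fact:reduce}, $y-z(y)\in\alpha R_\Pi$.

By Lemma~\ref{lem:const}, $P\subseteq CL_k^t(P)\subseteq CR_\Pi$, so $z(y)\in C\rho(y)R_\Pi$. Adding the two parts and averaging gives $x\in(\alpha+\gamma)R_\Pi$.
\end{proof}

Theorem~\ref{thm:lattice} follows by applying this lemma $kt$ times, starting from $Q_0=P$. This uses $kts=(2k)^{O(t)}/\eps^2$ levels.

Theorems~\ref{thm:split} and~\ref{thm:lattice} extend to bounded packing programs with general integer variables. Replace each such variable by its binary expansion, and scale the continuous variables to $[0,1]$. This gives a packing polytope $P'$ and a linear map $T$ with $T(P')\subseteq P$, which maps the mixed-integer points of $P'$ onto those of $P$. Every admissible $\Pi$ for $P$ gives an admissible $\Pi T$ for $P'$, so $T(L_k^t(P'))\subseteq L_k^t(P)$. Hence $T(Q_r(P'))$ has the same guarantee.

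\section{Optimal Size for the Gomory Closure}\label{sec:gomory}

Here $B=[n]$. If $R$ is down-closed, then $G(R)$ consists of the points of $R$ that satisfy $c\cdot x\le\lfloor\max_Rc\cdot y\rfloor$ for all \emph{nonnegative} integer $c$, since replacing $c$ by its positive part does not change the maximum. In particular, $G(R)$ is down-closed.

We save the logarithm by conditioning on the cut itself, rescaled for the current face. The chance of progress then does not decay as more variables become $1$.

\begin{lemma}\label{lem:gomorystep}
Let $K\ge1$ be an integer, $\alpha\ge1$ and $s=2^{i+2}K$. If $Q_r(P)\subseteq\alpha G^{i-1}(P)$ for every packing polytope, then $Q_{r+s}(P)\subseteq\alpha(1+1/K)G^i(P)$ for every packing polytope.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gomory}, assuming the lemma]
Apply it for $i=1,\ldots,t$ with $K_i=\lceil8\cdot2^{(t-i)/2}/\eps\rceil$. Then $\prod_i(1+1/K_i)\le1+\eps$ and $\sum_i2^{i+2}K_i=O(2^t/\eps)$.
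\end{proof}

\subsection{Proof of Lemma~\ref{lem:gomorystep}}

Assume that $P$ is proper. Fix $x\in Q_{r+s}$ and a nonzero integer vector $c\ge0$, and let $h$ be the integer part of the maximum of $c$ over $G^{i-1}(P)$. Then $h\ge1$, and every $y\in Q_r$ has $c\cdot y\le\alpha(h+1)$. We must show that $c\cdot x\le\alpha(1+1/K)h$. This is immediate if $h\ge K$, so assume that $h<K$.

Consider a point $y\in Q_{r+1}$ with $c\cdot y>h$. Let $F=\{j:y_j=1\}$ and $J=\{j:0<y_j<1\}$. Let $P'\subseteq[0,1]^J$ be the binary face that fixes all variables outside $J$ to their values in $y$. By Fact~\ref{fact:face}, $P'$ is proper, so Lemma~\ref{lem:const} gives $P'\subseteq2^iL_1^i(P')\subseteq2^iG^i(P')$.

Put $h'=h-\sum_{j\in F}c_j$, and let $c_J$ be the restriction of $c$ to $J$. The inequality $c_J\cdot x\le h'$ is valid for $G^i(P')$, which contains the origin and the unit vectors. Since $c_J\cdot y>h'\ge0$, we have $c_J\ne0$, and so $h'\ge1$. Thus $a=c_J/(2^ih')$ satisfies the hypothesis of Fact~\ref{fact:cond}, and $a\cdot y>2^{-i}$. Conditioning on $a$ therefore adds an element of $\supp c$ to $F$ with probability at least $2^{-i}$. Call this a \emph{success}.

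Starting from $x$, repeat this step until $c\cdot y\le h$, but at most $s$ times. The final point $y$ lies in $Q_r$ and has mean $x$. There are at most $h<K$ successes, since the indicator vector of $F$ is always an integer point of $P$. So the probability that $c\cdot y>h$ at the end is at most the probability that a binomial variable with parameters $s$ and $2^{-i}$ is less than $K$. That variable has mean $4K$ and variance at most $4K$. By Chebyshev's inequality, the probability is at most $4K/(3K)^2\le1/(2K)$. Hence
\[
c\cdot x=\E\,[c\cdot y]\le h+\frac{\alpha(h+1)}{2K}\le\alpha\Bigl(1+\frac1K\Bigr)h.\tag*{\qed}
\]

\section{Split and Lattice Closures for \textsc{Set Cover}}\label{sec:cover}

Let $P$ be a set covering polytope. Following~\cite{FHW}, let $D_0=[0,1]^n$ and
\[
D_r=\bigcap_{i=1}^mH_{r,i},\qquad\text{where}\qquad H_{r,i}=\conv\bigcup_{j\in E_i}\{x\in D_{r-1}:x_j=1\}.
\]
Disjunctive programming~\cite{Bal} gives an explicit LP of size $(mn)^{O(r)}$ for $D_r$. By induction, the sets $D_r$ and $H_{r,i}$ are up-closed and contain all integer covers. Also $D_r\subseteq D_{r-1}$ and $D_1\subseteq P$.

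The plan is the same as for packing, except that a small fractional remainder is now deleted and the other variables are scaled up. The main tool is the following lemma. It is an approximate LP counterpart of the decomposition theorem of Karlin, Mathieu and Nguyen~\cite{KMN} for the Lasserre hierarchy. It assumes a bound on the mass of the given point only, and none on the feasible solutions.

\begin{lemma}\label{lem:decomp}
Let $x\in D_{as}$ and $J\subseteq[n]$, with $M=\sum_{j\in J}x_j<s$. Then there is a convex combination $\bar y$ of points of $D_a$, each of them 0-1 on $J$, such that $(1-M/s)\bar y\le x$.
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\gamma=\eps/(2kt)$ and $s=\lceil2f(k)/\gamma^2\rceil$. Let $R\subseteq[0,1]^n$ be compact, convex and up-closed, and let $1\le i\le k$ and $1\le\alpha\le2-2\gamma$. We claim that
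\begin{equation}\label{eq:coverstep}
y^{[\alpha]}\in L_{i-1}(R)\ \ \forall y\in D_a\qquad\Longrightarrow\qquad x^{[\alpha+2\gamma]}\in L_i(R)\ \ \forall x\in D_{as}.
\end{equation}
Starting from $D_1\subseteq P$ and applying~\eqref{eq:coverstep} $kt$ times proves the theorem, with $r=s^{kt}$.

Fix $x\in D_{as}$, and let $J_0=\{j:(\alpha+2\gamma)x_j<1\}$. For $j\in J_0$, put $w_j=(\alpha+\gamma)x_j$ and $d_j=\gamma x_j$. For $j\notin J_0$, put $w_j=1$ and $d_j=0$. Since $w\le x^{[\alpha+2\gamma]}$ and $L_i(R)$ is up-closed, it suffices to show that $w\in R_\Pi$ for every integer matrix $\Pi$ with $i$ rows.

We have $x^{[\alpha]}\le w-d$ and $w+d\le\one$, so $R$ contains the box $[w-d,w+d]$. By Lemma~\ref{lem:box}, we may assume that $v=u^\top\Pi$ has $\|v\|_d\le f(k)$ for some primitive $u$. Then $J=J_0\cap\supp v$ has mass $M\le f(k)/\gamma$, and $M/s\le\gamma/2\le\gamma/(\alpha+\gamma)$. So the point $\bar y$ of Lemma~\ref{lem:decomp} satisfies $\alpha\bar y\le(\alpha+\gamma)x$.

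Let $I$ be the convex hull of the points of $L_{i-1}(R)$ that are 0-1 on $J$. It is up-closed. Replace each point $y$ in the combination for $\bar y$ by $y^{[\alpha]}$. This gives a point of $I$ that is at most $x^{[\alpha+\gamma]}\le w$, so $w\in I$.

Thus $w$ is a convex combination of points of $L_{i-1}(R)$ that are 0-1 on $J$. These points equal $1$ on $(\supp v)\setminus J$, because $w$ does. By Fact~\ref{fact:reduce}, they all lie in $R_\Pi$, and hence so does $w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decomp}}

We begin with a tradeoff. Either conditioning is likely to set a variable of $Z$ to $1$, or the variables of $Z$ can be deleted at small cost.

\begin{lemma}\label{lem:trade}
For $a,b\ge0$, $y\in D_{a+b}$ and $Z\subseteq[n]$, there is $q\in[0,1]$ such that:
\begin{enumerate}
\item[(i)] $y$ is the mean of a random $y'\in D_b$ that, with probability at least $q$, has $y'_j=1$ for some $j\in Z$;
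\item[(ii)] if $q<1$, then some $w\in D_a$ vanishes on $Z$ and satisfies $(1-q)w\le y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $a$. For $a=0$, take $q=0$ and $y'=y$, and let $w$ be $y$ with its coordinates in $Z$ set to $0$.

For $a\ge1$ and each $i\in[m]$, write $y=\sum_{j\in E_i}\lambda_{ij}y^{ij}$ as a convex combination, with $y^{ij}\in D_{a+b-1}$ and $y^{ij}_j=1$. If $j\in Z$, put $q_{ij}=1$. Otherwise, let $q_{ij}$ and (when $q_{ij}<1$) $w^{ij}\in D_{a-1}$ be given by induction for $y^{ij}$. We may raise coordinate $j$ of $w^{ij}$ to $1$ without affecting (ii). Put $q_i=\sum_j\lambda_{ij}q_{ij}$ and $q=\max_iq_i$.

For (i), take an index $i$ that attains the maximum and draw $j$ with probability $\lambda_{ij}$. Output $y^{ij}$ if $j\in Z$, and otherwise output the random point given by induction. For (ii), suppose that $q<1$, and let
\[
w^i=\frac1{1-q_i}\sum_{j:\,q_{ij}<1}\lambda_{ij}(1-q_{ij})\,w^{ij}.
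\]
This point lies in $H_{a,i}$, vanishes on $Z$, and satisfies $(1-q)w^i\le y$. Let $w$ be the coordinatewise maximum of $w^1,\ldots,w^m$. It has the last two properties, and it lies in $D_a$ because every $H_{a,i}$ is up-closed.
\end{proof}

To prove Lemma~\ref{lem:decomp}, let $y^0=x$. For $\tau=0,\ldots,s-1$, given $y^\tau\in D_{a(s-\tau)}$, apply Lemma~\ref{lem:trade} with $b=a(s-\tau-1)$ and $Z_\tau=\{j\in J:y_j^\tau<1\}$. This gives a number $q_\tau$, a random point $y^{\tau+1}$ and, if $q_\tau<1$, a point $w^\tau$.

As in Lemma~\ref{lem:phase}, the mass $\sum_{j\in Z_\tau}y^\tau_j$ drops in expectation by at least $q_\tau$ in step $\tau$. It is at most $M$ initially, so $\E\,q_\tau\le M/s<1$ for some $\tau$. Fix this $\tau$.

Raise the coordinates of $w^\tau$ in $J\setminus Z_\tau$ to $1$. Then $w^\tau\in D_a$ is 0-1 on $J$, and we still have $(1-q_\tau)w^\tau\le y^\tau$. Let $\bar y=\E[(1-q_\tau)w^\tau]/\E[1-q_\tau]$, where outcomes with $q_\tau=1$ contribute nothing. Then $(1-M/s)\bar y\le\E\,y^\tau=x$.\qed

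\section{Conclusion}\label{sec:conclusion}

For packing and \textsc{Set Cover}, whatever a fixed number of rounds of split cuts or multi-row cuts can achieve is achieved, up to $1+\eps$, by one explicit LP of polynomial size. The LP never has to find a good disjunction. It only needs to condition on its own constraints.

Some quantitative questions remain. The matching lower bound also applies to the first split closure, and there our exponent exceeds it by a factor $\log(1/\eps)$. We do not know which bound is right. Our exponents also grow exponentially with $t$, while Mastrolilli's SDP for Gomory cuts has an exponent linear in $t$. It would be interesting to know whether this reflects a real difference between LPs and SDPs. Finally, Theorem~\ref{thm:cover} concerns 0-1 constraint matrices, and we have not treated covering programs with arbitrary coefficients.

\end{document}
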